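\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newcommand{\End}{\mathrm{End}}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\OO{{\bf O}}

\title[Derived length of factorised groups]{A linear bound for the derived length of soluble groups with a coprime factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=AB$ be a finite soluble group, where $A$ and $B$ have coprime orders. We prove that the derived length of $G$ is at most $8(d(A)+d(B))$, where earlier bounds were quadratic. When $A$ and $B$ are nilpotent of classes $a$ and $b$ and $|G|$ is prime to $30$, we obtain the best possible bound $2+\lfloor\log_2a\rfloor+\lfloor\log_2b\rfloor$, in place of the bound $a+b$ of Hall and Higman. These results come from a Hall--Higman theorem for the derived length: a $\pi$-soluble group whose Hall $\pi$-subgroups have derived length $d$ has a normal series made of $\pi'$-factors and at most $10d$ \emph{abelian} $\pi$-factors.
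\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every group considered here is finite. We write $d(G)$ for the derived length and $h(G)$ for the Fitting height of a soluble group $G$, and $c(G)$ for the class of a nilpotent group. Further notation is collected in Section~\ref{prelim}.

Suppose that a soluble group $G$ is the product of two subgroups $A$ and $B$ of coprime orders. Casolo, Jabara and Spiga~\cite{CJS} proved that
\[
h(G)\leq h(A)+h(B)+2d(B)-1
\]
when $|B|$ is odd. So the Fitting height of $G$ is at most linear in $d(A)+d(B)$. The derived length of $G$ is at least $h(G)$ and may be far larger, and the best general estimate for it that we know is the quadratic bound of Kazarin~\cite{Ka},
\begin{equation}\label{eq:kazarin}
d(G)\leq 2d(A)d(B)+d(A)+d(B).
\end{equation}
Cossey and Wang~\cite{CW} improved Kazarin's estimates when $A$ is abelian and $B$ is nilpotent and metabelian. Our first result is that the derived length itself is linear.

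\begin{theorem}\label{thrmA}
Let $G=AB$ be a soluble group, where $\gcd(|A|,|B|)=1$. Then
\[
d(G)\leq 8\,(d(A)+d(B)).
\]
\end{theorem}

Since $d(G)\geq\max\{d(A),d(B)\}$, the derived lengths of the factors determine that of $G$ up to an absolute constant factor. The number $8$ cannot be replaced by anything smaller than $3/2$, even for large derived lengths (Example~\ref{ex2}).

The classical case of the problem is that of nilpotent factors, of classes $a$ and $b$ say. Hall and Higman~\cite[Theorem~1.2.4]{HH} showed in 1956 that then $d(G)\leq a+b$. This result and It\^o's theorem led to the conjecture that the same bound holds without coprimeness, which was refuted by Cossey and Stonehewer~\cite{CS}. In the coprime case~\eqref{eq:kazarin} gives a bound of order $\log a\cdot\log b$. Away from three small primes we find the exact answer.

\begin{theorem}\label{thrmB}
Let $G=AB$, where $A$ and $B$ are non-trivial nilpotent subgroups of coprime orders and of classes $a$ and $b$. Then $d(G)\leq 2+3.6\log_2(ab)$. If $\gcd(|G|,30)=1$, then
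\begin{equation}\label{eq:sharp}
d(G)\leq 2+\lfloor\log_2a\rfloor+\lfloor\log_2b\rfloor,
\end{equation}
and this bound is attained for all $a$ and $b$.
\end{theorem}

Both theorems are deduced from results on a single Hall subgroup, which require one more definition. The \textit{derived $\pi$-length} $\ell^a_\pi(G)$ of a $\pi$-soluble group $G$, introduced by Monakhov~\cite{Mo}, is the least number of $\pi$-factors in a normal series whose factors are $\pi'$-groups or abelian $\pi$-groups. If $H$ is a Hall $\pi$-subgroup and $\ell_\pi(G)$ is the usual $\pi$-length, then
\[
\max\{d(H),\ell_\pi(G)\}\leq \ell^a_\pi(G)\leq d(H)\,\ell_\pi(G).
\]
Theorems of Hall--Higman type bound $\ell_\pi(G)$ linearly in $d(H)$, and so they bound $\ell^a_\pi(G)$ quadratically. We replace the product on the right by a sum.

\begin{theorem}\label{thrmC}
Let $G$ be a $\pi$-soluble group with a Hall $\pi$-subgroup $H\neq1$. Then
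\begin{equation}\label{eq:sum}
\ell^a_\pi(G)\leq 1+4\,(d(H)+\ell_\pi(G)-2),
\end{equation}
and $4$ may be replaced by $3.16$ when $G$ is soluble. Moreover, $\ell^a_\pi(G)\leq 10\,d(H)$.
\end{theorem}

\begin{theorem}\label{thrmD}
Let $G$ be a $\pi$-soluble group with a nilpotent Hall $\pi$-subgroup $H\neq1$. Suppose that every prime divisor of $|H|$ is at least $11$, or that $G$ is soluble and every prime divisor of $|H|$ is at least $7$. Then
\begin{equation}\label{eq:hall}
\ell^a_\pi(G)\leq 1+\log_2c(H).
\end{equation}
If $G$ is soluble, then $\ell^a_\pi(G)\leq 1+3.6\log_2c(H)$ with no restriction on the primes.
\end{theorem}

For $G=H$, inequality~\eqref{eq:hall} is Philip Hall's bound $d(H)\leq1+\log_2c(H)$. Thus Hall's bound remains true, unchanged, when $\pi'$-layers are inserted into the group. It fails for $\pi=\{2\}$ and for $\pi=\{3\}$ (Example~\ref{ex2}), and we do not know whether it holds for $\pi=\{5\}$. Comparing Theorems~\ref{thrmC} and~\ref{thrmD} also suggests the following.

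\begin{question}
Is there a constant $K$ such that $\ell^a_\pi(G)\leq d(H)+K\ell_\pi(G)$ for every $\pi$-soluble group $G$ with Hall $\pi$-subgroup $H$?
\end{question}

We record two further consequences. The second needs no coprimeness, and it improves the bound $a+b$ of Gross~\cite{Gr}.

\begin{corollary}\label{corSylow}
Let $G$ be a soluble group and, for $p\in\pi(G)$, let $G_p$ be a Sylow $p$-subgroup. Then $d(G)\leq7\sum_{p}d(G_p)$. If $\gcd(|G|,30)=1$, then $d(G)\leq\sum_{p}(1+\lfloor\log_2c(G_p)\rfloor)$.
\end{corollary}

\begin{corollary}\label{corGross}
Let $G=AB$, where $A$ and $B$ are non-trivial nilpotent subgroups of classes $a$ and $b$. Then $d(G/\Phi(G))\leq2+3.6\log_2(ab)$.
\end{corollary}

The towers used in~\cite{CJS} record the alternation of primes in $G$, but not the derived length of the individual layers, so we need a different tool. We give each element of $H$ a weight that measures its depth in the derived (or lower central) series of $H$. The weights filter each $\pi$-chief factor of $G$, though not in a $G$-invariant way, and the average weight is called the \textit{slope}. A semistability inequality for tensor products shows that passing to the derived subgroup within a nilpotent layer multiplies the slope by a fixed number greater than $1$. Crossing a $\pi'$-layer costs at most a constant factor. Since no slope exceeds the largest weight, the number of steps is bounded.

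Section~\ref{prelim} contains the preliminaries. Slopes are introduced in Section~\ref{slopes}, and the estimate for crossing a $\pi'$-layer is prepared in Section~\ref{linear}. Theorems~\ref{thrmC} and~\ref{thrmD} are proved in Section~\ref{main}. The results on factorisations and the examples are in Section~\ref{fact}. The classification of finite simple groups is used only for insoluble $G$ in Theorems~\ref{thrmC} and~\ref{thrmD}.

\section{Notation and preliminary results}\label{prelim}

Let $\pi$ be a set of primes and let $\pi'$ be its complement. The set of prime divisors of $|G|$ is $\pi(G)$. A group is \textit{$\pi$-soluble} if each of its chief factors is a $\pi'$-group or an abelian $\pi$-group. Its \textit{$\pi$-length} $\ell_\pi(G)$ is the least number of $\pi$-factors in a normal series whose factors are $\pi$-groups or $\pi'$-groups. The subgroups $\OO_\pi(G)$, $\OO_{\pi',\pi}(G)$ and $\OO^{\pi'}(G)$ have their usual meaning. We write ${\bf F}(G)$ and ${\bf F}^*(G)$ for the Fitting and generalised Fitting subgroups, and $\gamma_i(G)$ for the terms of the lower central series. Modules are finite-dimensional right modules. Standard facts on coprime action and on ${\bf F}^*(G)$ can be found in~\cite[Chapters~3, 4 and~9]{Is}.

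For a $\pi$-soluble group $G$, put
\[
D_0(G):=\OO^{\pi'}(G),\qquad D_{n+1}(G):=\OO^{\pi'}(D_n(G)').
\]
This is the fastest descending series of the kind that defines $\ell^a_\pi(G)$, so $\ell^a_\pi(G)$ is the least $n$ with $D_n(G)=1$. We have $D_n(G/L)=D_n(G)L/L$ for every $L\unlhd G$. Since $D_n(G)$ has no non-trivial $\pi'$-quotient, $D_n(G)/D_n(G)'$ is a $\pi$-group and every maximal normal subgroup of $D_n(G)$ has prime index belonging to $\pi$.

\begin{lemma}\label{subadd}
Let $G$ be a soluble group.
\begin{enumerate}
\item If $\pi(G)\subseteq\pi_1\cup\dots\cup\pi_r$, then $d(G)\leq\sum_i\ell^a_{\pi_i}(G)$.
\item For all sets of primes $\sigma$ and $\tau$, we have $\ell_{\sigma\cup\tau}(G)\leq\ell_\sigma(G)+\ell_\tau(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|G|$. If $M_1$ and $M_2$ are distinct minimal normal subgroups, then each left-hand side is the larger of its values on $G/M_1$ and $G/M_2$. So we may suppose that $G$ has a unique minimal normal subgroup, and that it is a $p$-group.

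For~(1), say $p\in\pi:=\pi_1$. Let $n:=\ell^a_\pi(G)$ and $K:=D_{n-1}(G)$. Then $K'\leq\OO_{\pi'}(G)=1$, so $d(G)\leq1+d(G/K)$. As $\ell^a_\pi(G/K)=n-1$, induction applies.

For~(2), if $p\notin\sigma\cup\tau$ we factor out the minimal normal subgroup. Otherwise, say $p\in\sigma$. Then $\OO_{\sigma'}(G)=1$, so factoring out $\OO_\sigma(G)$ lowers $\ell_\sigma$ by $1$ and lowers $\ell_{\sigma\cup\tau}$ by at most $1$.
\end{proof}

We shall need the known bounds for the $\pi$-length.

\begin{theorem}\label{known}
Let $G$ be a $\pi$-soluble group with Hall $\pi$-subgroup $H$.
\begin{enumerate}
\item If $2\notin\pi$, then $\ell_\pi(G)\leq d(H)$.
\item If $G$ is soluble and $H$ is nilpotent, then $\ell_\pi(G)\leq d(H)$.
\item If $G$ is soluble, then $\ell_\pi(G)\leq2d(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(1) is due to Kazarin~\cite{Ka}. Part~(2) comes from the theorems of Hall and Higman~\cite{HH} and Bryukhanova~\cite{Br}; see~\cite[Section~2]{CJS}. Part~(3) follows from~(1), (2) and Lemma~\ref{subadd}~(2).
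\end{proof}

\section{The toolkit: slopes}\label{slopes}

\begin{definition}
A \textit{filtration} of a finite-dimensional vector space $X$ is a map $\alpha:X\to\mathbb R\cup\{\infty\}$, infinite exactly at $0$, such that $X_t:=\{x\in X\mid\alpha(x)\geq t\}$ is a subspace for every $t\in\mathbb R$. A basis is \textit{adapted} to $\alpha$ if every $X_t$ is spanned by a subset of it. The \textit{degree} $\deg X$ is the sum of the values of $\alpha$ on an adapted basis. If $X\neq0$, the \textit{slope} of $X$ is $s(X):=\deg X/\dim X$.
\end{definition}

The values of $\alpha$ on an adapted basis are determined, up to order, by the numbers $\dim X_t$. Any assignment of real numbers to the elements of a basis defines a unique filtration to which that basis is adapted. Any two filtrations have a common adapted basis, because any two flags are spanned by subsets of one basis.

The sum of the values of $\alpha$ on an arbitrary basis is at most $\deg X$. If $\alpha\geq0$, then $\deg X=\int_0^\infty\dim X_t\,dt$. A subspace $Z$ and the quotient $X/Z$ are filtered by the subspaces $Z\cap X_t$ and $(X_t+Z)/Z$, and
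\begin{equation}\label{eq:add}
\deg X=\deg Z+\deg (X/Z).
\end{equation}
If $X\neq0$ is a module for a group $G$, we set
\[
\mu(X,\alpha):=\min\{s(X/Z)\mid Z\textrm{ a proper $G$-submodule of }X\}.
\]
We stress that $\alpha$ is not assumed to be $G$-invariant.

The next lemma is a version of the tensor product theorem for semistable filtered spaces of Faltings and W\"ustholz~\cite{FW}; see also Faltings~\cite{Fa} and Totaro~\cite{To}. The idea of the proof, that a unique optimal filtration must be invariant, is Kempf's~\cite{Ke}. We give a direct argument for the form that we need.

\begin{lemma}\label{tensor}
Let $X_1,\ldots,X_r$ be non-zero $G$-modules over a finite field, with filtrations $\alpha=(\alpha_1,\ldots,\alpha_r)$. Let $Y$ be a vector space of dimension $m>0$, and let $\varphi:X_1\times\dots\times X_r\to Y$ be a multilinear map whose image spans $Y$. For $g\in G$, let $f_g(\alpha)$ be the maximum of
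\[
\sum_{j=1}^m\sum_{i=1}^r\alpha_i(x_{ji})
\]
over all arrays $(x_{ji})$, with $x_{ji}\in X_i$, for which the $m$ vectors $\varphi(x_{j1}g,\ldots,x_{jr}g)$ form a basis of $Y$. Then
\[
F(\alpha):=\frac1{|G|}\sum_{g\in G}f_g(\alpha)\geq m\sum_{i=1}^r\mu(X_i,\alpha_i).
\]
\end{lemma}
\begin{proof}
Regard $F$ as a function on all $r$-tuples of filtrations. Choose a basis in each $X_i$. The tuples to which these bases are adapted form a Euclidean space, whose coordinates are the values on the basis vectors; call it an \textit{apartment}. There are finitely many apartments, and any two tuples lie in a common one. The Euclidean norm $\|\delta\|$ of a tuple $\delta$ does not depend on the apartment.

Fix an apartment and a tuple $\delta$ in it. The determinant of the vectors $\varphi(x_{j1}g,\ldots,x_{jr}g)$ is multilinear in the $mr$ vectors $x_{ji}$. Each $x_{ji}$ is a combination of basis vectors $e$ with $\delta_i(e)\geq\delta_i(x_{ji})$. Hence the maximum defining $f_g(\delta)$ is attained on an array of basis vectors. So, on the apartment, $f_g$ is a maximum of finitely many linear forms with non-negative coefficients, and in each form the coefficients belonging to $X_i$ add up to $m$. It follows that $F$ is convex, positively homogeneous and non-decreasing in each coordinate. Also $F(\pm{\bf1}_i)=\pm m$, where ${\bf1}_i$ has coordinates $1$ on the basis of $X_i$ and $0$ elsewhere.

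On each apartment, the function $F(\delta)+\frac12\|\delta\|^2$ is strictly convex and tends to infinity with $\|\delta\|$. It therefore attains its minimum over all tuples at a unique tuple $\zeta$. The group $G$ acts on tuples and preserves both $F$ and the norm, so $\zeta$ is $G$-invariant. No coordinate of $\zeta$ is positive, since replacing such a coordinate by $0$ would lower the norm without raising $F$.

Now work in an apartment containing $\alpha$ and $\zeta$. For $\delta$ in this apartment and $t>0$, we have
\[
F(\zeta)+\tfrac12\|\zeta\|^2\leq F(\zeta+t\delta)+\tfrac12\|\zeta+t\delta\|^2\leq F(\zeta)+tF(\delta)+\tfrac12\|\zeta+t\delta\|^2.
\]
Letting $t\to0$ gives $F(\delta)\geq-\langle\zeta,\delta\rangle$. Taking $\delta=\pm{\bf1}_i$ shows that $-\sum_e\zeta_i(e)=m$, where $e$ runs through the basis of $X_i$. For $t\geq0$, let $E_i(t)$ be the set of those $e$ with $\zeta_i(e)<-t$. Taking $\delta=\alpha$ gives
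\[
F(\alpha)\geq\sum_{i=1}^r\int_0^\infty\sum_{e\in E_i(t)}\alpha_i(e)\,dt.
\]
The basis vectors outside $E_i(t)$ span a $G$-submodule, because $\zeta$ is invariant. The inner sum is the $\alpha_i$-degree of the quotient by this submodule, so it is at least $|E_i(t)|\,\mu(X_i,\alpha_i)$. Finally, $\int_0^\infty|E_i(t)|\,dt=-\sum_e\zeta_i(e)=m$.
\end{proof}

\begin{corollary}\label{cortensor}
\begin{enumerate}
\item In Lemma~$\ref{tensor}$, suppose that $Y$ is a $G$-module and that $\varphi$ is $G$-equivariant. If $\beta$ is a filtration of $Y$ with $\beta(\varphi(x_1,\ldots,x_r))\geq\sum_i\alpha_i(x_i)$ for all $x_i\in X_i$, then $s(Y)\geq\sum_i\mu(X_i,\alpha_i)$.
\item Let $X$ be a $G$-module over a finite field, with a filtration $\alpha$, and let $M$ be a hyperplane of $X$. Then the average over $g\in G$ of $\max\{\alpha(x)\mid x\notin Mg\}$ is at least $\mu(X,\alpha)$.
\end{enumerate}
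\end{corollary}
\begin{proof}
In~(1), $f_g(\alpha)=f_1(\alpha)\leq\deg Y$ for every $g$. For~(2), take $r=1$ and $Y=X/M$.
\end{proof}

We now attach filtrations to a $\pi$-soluble group $G$ with a fixed Hall $\pi$-subgroup $H$.

\begin{definition}\label{weights}
A \textit{weight} on $H$ is one of the following functions $w$, with $w(1):=\infty$. Each comes with a constant $\kappa$.
\begin{itemize}
\item[(D)] For a fixed $\theta>1$, put $w(x):=\theta^i$ if $x\in H^{(i)}\setminus H^{(i+1)}$, and $\kappa:=\theta/(\theta+1)$.
\item[(C)] If $H$ is nilpotent, put $w(x):=i$ if $x\in\gamma_i(H)\setminus\gamma_{i+1}(H)$, and $\kappa:=1$.
\end{itemize}
In both cases we write $\lambda:=2\kappa$, so that $\lambda>1$.
\end{definition}

In either case $w\geq1$, the sets $\{x\mid w(x)\geq t\}$ are normal subgroups of $H$, and
\begin{equation}\label{eq:comm}
w([x,y])\geq\max\{w(x),w(y)\},\qquad w([x,y])\geq\kappa\,(w(x)+w(y)).
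\end{equation}
Only the last inequality in case~(D) needs comment. Let $w(x)=\theta^i\geq w(y)$. If equality holds, then $w([x,y])\geq\theta^{i+1}\geq2\kappa\theta^i$. If not, then $w([x,y])\geq\theta^i=\kappa(\theta^i+\theta^{i-1})$.

By a \textit{$\pi$-section} of $G$ we mean a quotient $K/L$, where $L<K$ are normal in $G$ and $K/L$ is an elementary abelian $p$-group for some $p\in\pi$. As $H\cap K$ covers $K/L$, the formula
\[
w(xL):=\max\{w(y)\mid y\in H\cap xL\}
\]
defines a filtration of the $\mathbb F_pG$-module $K/L$. If $L<J<K$ with $J\unlhd G$, the filtrations of $J/L$ and $K/J$ are those induced from $K/L$. A quotient group $G/C$ will always carry the weight of the same type on $HC/C$. When $C\leq L$, the filtration of $K/L$ is the same whether it is computed in $G$ or in $G/C$.

If $D_n(G)\neq1$, we define
\[
\mu_n(G):=\min\{s(D_n(G)/L)\mid D_n(G)/L\textrm{ is a $\pi$-section of }G\}.
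\]
Our aim is to show that $\mu_n(G)$ grows exponentially with $n$.

\section{Linear groups: an estimate of Hall--Higman type}\label{linear}

The following lemma says that a coprime automorphism moves a fixed proportion of a module. Related estimates appear in~\cite[Theorem~B]{HH} and~\cite{HI}, and the device of computing a centraliser in $\End(U)$ in two ways is taken from~\cite{HH}.

\begin{lemma}\label{rank}
Let $\Gamma=Q\langle x\rangle$, where $Q$ is a normal $p'$-subgroup and $x$ is a $p$-element with $Q=[Q,x]$ and $[Q,x^p]=1$. Let $k$ be an algebraically closed field whose characteristic does not divide $|Q|$, and let $U$ be a $k\Gamma$-module of dimension $e$ with $\cent UQ=0$. Put $\eta:=1$ if $Q$ is soluble, and $\eta:=1/2$ otherwise. Then the following hold.
\begin{enumerate}
\item $\dim U(x-1)\geq\eta e/3$.
\item If $k$ has characteristic $p>2$, then
\[
\sum_{j\geq1}\dim U(x-1)^j\geq\eta e\left(\frac{p-1}2-\sqrt{\frac{p+1}{12}}\right).
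\]
\end{enumerate}
\end{lemma}
\begin{proof}
The rank of an element of $k\Gamma$ on $U$ is at least the sum of its ranks on the composition factors, and $Q$ has no non-zero fixed vector on any of them. So we may assume that $U$ is irreducible and faithful. Then $x^p$ is a scalar. If $x^p\neq1$, then $x-1$ is invertible and $k$ does not have characteristic $p$, so there is nothing more to prove. Hence we may assume that $x$ has order $p$. Note that $\Gamma$ is generated by the conjugates of $x$.

Put $m:=3$ if $p=2$, and $m:=p-1$ otherwise. Consider the following condition.
\begin{itemize}
\item[$(*)$] $\End(U)$ is a direct sum of subspaces of equal dimension which are permuted by $x$, and the proportion of them fixed by $x$ is at most $m^{-2}$.
\end{itemize}

\smallskip
\noindent\textit{Step~$1$: condition $(*)$ implies $(1)$ and $(2)$ with $\eta=1$.}
If $k$ does not have characteristic $p$, let $k_1,\ldots,k_p$ be the multiplicities of the $p$th roots of unity as eigenvalues of $x$, with $k_1$ that of $1$. In characteristic $p$, let $k_i$ be the number of Jordan blocks of $x$ of size at least $i$. In both cases $\sum k_i=e$ and $\dim U(x-1)=e-k_1$, and the centraliser of $x$ in $\End(U)$ has dimension $\sum k_i^2$. By $(*)$, this dimension is at most $e^2(1/p+(1-1/p)m^{-2})$. So the numbers $\delta_i:=k_i/e-1/p$ satisfy
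\[
\sum_{i=1}^p\delta_i=0,\qquad\sum_{i=1}^p\delta_i^2\leq\frac{1-1/p}{m^2}.
\]
Applying the Cauchy--Schwarz inequality to $\delta_1=(1-1/p)\delta_1-\sum_{i>1}\delta_i/p$, we get $\delta_1\leq(1-1/p)/m$. Therefore
\[
\dim U(x-1)\geq e(1-1/p)(1-1/m)\geq e/3.
\]
In characteristic $p>2$, we have
\[
\frac1e\sum_{j\geq1}\dim U(x-1)^j=\frac1e\sum_{i=1}^p(i-1)k_i=\frac{p-1}2+\sum_{i=1}^p\delta_i\left(i-\frac{p+1}2\right).
\]
Here $\sum\delta_i^2\leq1/(p(p-1))$ and $\sum(i-(p+1)/2)^2=p(p^2-1)/12$, so Cauchy--Schwarz gives~(2).

\smallskip
\noindent\textit{Step~$2$: if $U$ is imprimitive, then $(*)$ holds.}
Let $U=\bigoplus_{a\in\Delta}U_a$, where $\Gamma$ permutes the summands transitively and $|\Delta|>1$. Let $f$ be the number of fixed points of $x$ on $\Delta$; thus $f<|\Delta|$. We claim that $f\leq|\Delta|/(p+1)$.

We may suppose that $x$ fixes some $a\in\Delta$. Then $Q$ is transitive on $\Delta$, and Glauberman's lemma gives $f=|\cent Qx:\cent{Q_a}x|$. For a prime $r$, choose $x$-invariant Sylow $r$-subgroups $R_a\leq R$ of $Q_a$ and of $Q$. The $r$-part of $f$ is $|\cent Rx:\cent{R_a}x|$, which is at most $|R:R_a|$. Hence $f$ divides $|\Delta|$. As $|\Delta|\equiv f\not\equiv0\pmod p$, the integer $|\Delta|/f$ is congruent to $1$ modulo $p$, and the claim follows. Since $p+1\geq m$, the subspaces $\mathrm{Hom}(U_a,U_b)$ satisfy $(*)$.

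\smallskip
\noindent\textit{Step~$3$: if $U$ is primitive and $x$ does not centralise ${\bf F}(Q)$, then $(*)$ holds.}
Choose a prime $r$ such that $x$ does not centralise $R:=\OO_r(Q)$. By Clifford's theorem, the abelian normal subgroups of $\Gamma$ consist of scalars. So the centre $Z$ of $R$ consists of scalars. Also $R$ has class $2$, because in a group of class $c\geq3$ the subgroup $\gamma_{c-1}$ is abelian and not central.

Commutation is an $x$-invariant non-degenerate alternating form on $\bar R:=R/Z$, with values in $k^\times$. By coprimeness, $[\bar R,x]\neq1$ and $\bar R=\cent{\bar R}x\times[\bar R,x]$, and the two factors are orthogonal. Thus $|[\bar R,x]|=n^2$ for some integer $n>1$. As $x$ acts without non-trivial fixed points on $[\bar R,x]$, we have $n^2\equiv1\pmod p$, and so $n\geq m$.

Under conjugation by $\bar R$, the space $\End(U)$ is the direct sum of eigenspaces $E_\chi$, where $\chi\in\mathrm{Hom}(\bar R,k^\times)$. By non-degeneracy, each $E_\chi$ contains an element of $R$, and multiplication by this element maps $E_1$ onto $E_\chi$. So the $E_\chi$ have equal dimensions. The proportion of characters $\chi$ fixed by $x$ is $n^{-2}$, which proves $(*)$.

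\smallskip
If $x$ centralised ${\bf F}^*(Q)$, then so would $\Gamma$. This would give $Q\leq{\bf F}^*(Q)$ and $Q=[Q,x]=1$, which is false. So Steps~1--3 prove the lemma whenever $Q$ is soluble. In the remaining case, $U$ is primitive and $x$ fails to centralise some component $L$ of $Q$. In particular $|Q|$ is even and $p$ is odd.

\smallskip
\noindent\textit{Step~$4$: the remaining case.}
Let $E$ be the product of the components of $Q$. The restriction of $U$ to $E$ is homogeneous and $L\unlhd E$, so $\cent UL=0$. We shall find $x$-invariant soluble subgroups $Q_1,Q_2\leq Q$ with $Q_i=[Q_i,x]$ and $L\leq\langle Q_1,Q_2\rangle$. Then $\cent U{Q_1}\cap\cent U{Q_2}=0$, so $\dim[U,Q_i]\geq e/2$ for some $i$. The soluble case, applied to the $Q_i\langle x\rangle$-module $[U,Q_i]$, then finishes the proof.

Suppose that $x$ normalises $L$. It induces a non-trivial coprime automorphism of the simple group $L/{\bf Z}(L)$. By a result of Acciarri, Guralnick and Shumyatsky~\cite[Lemma~2.3]{AGS}, this simple group is generated by two subgroups $P_1$ and $P_2$ of prime power order with $P_i=[P_i,x]$. Take $Q_i:=[\tilde P_i,x]$, where $\tilde P_i$ is the preimage of $P_i$ in $L$. These two subgroups generate $L$ modulo its centre, and hence they generate $L$.

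Suppose that $x$ does not normalise $L$. Simple groups are $2$-generated~\cite{AG}, so $L=\langle y_1,y_2\rangle$ for some $y_1$ and $y_2$. The conjugates of $y_i$ under $\langle x\rangle$ generate an abelian group $Y_i$, and we take $Q_i:=[Y_i,x]$. Put $J:=\langle Q_1,Q_2\rangle$. The components $L^{x^{-1}}$, $L$ and $L^x$ are distinct, so $J$ contains
\[
[\,y_1^{-1}y_1^x,\ (y_2^{-1}y_2^x)^{x^{-1}}]=[y_1^{-1},y_2].
\]
The element $y_i^{-1}y_i^x\in J$ acts on $L$ as $y_i^{-1}$ does, so $J\cap L\unlhd L$. Therefore $J\geq L'=L$.
\end{proof}

\section{Hall subgroups: Proofs of Theorems~\ref{thrmC} and~\ref{thrmD}}\label{main}

In this section $G$ is a $\pi$-soluble group, $H$ is a Hall $\pi$-subgroup, and $w$ is a weight on $H$, with constants $\kappa$ and $\lambda=2\kappa$. We fix a number $\rho$ according to one of the following options:
\begin{itemize}
\item[(a)] $\rho:=1/6$;
\item[(b)] $\rho:=1/3$, provided that $G$ is soluble;
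\item[(c)] $\rho:=2$, provided that $w$ has type~(C) and that the hypothesis for~\eqref{eq:hall} in Theorem~\ref{thrmD} holds.
\end{itemize}
Each of these provisos passes to the quotients of $G$. Put $\Lambda:=\lambda/\rho$, and note that $\Lambda\geq1$.

\begin{lemma}\label{transfer}
Let $W$ be a $\pi$-chief factor of $G$ that is centralised by $D_{n+1}(G)$ but not by $N:=D_n(G)$. Put $C:=\cent GW$ and $S:=\OO_{\pi',\pi}(G)$.
\begin{enumerate}
\item If $N'\leq C$, then $s(W)\geq\lambda\,\mu_n(G)$.
\item If $N'\nleq C$, then $D_n(G/SC)\neq1$ and $s(W)\geq\rho\,\mu_n(G/SC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~(1) set $T_0:=1$ and $\varepsilon:=\lambda$. In case~(2) set $T_0:=SC$ and $\varepsilon:=\rho$. In both cases set $T:=NT_0$, so that $T/T_0=D_n(G/T_0)$.

Let $W$ be a $q$-group and let $k$ be the algebraic closure of $\mathbb F_q$. Extend the filtration of $W$ to $W\otimes k$. Let $U_1,\ldots,U_l$ be the factors of a $kT$-composition series of $W\otimes k$, with the induced filtrations. By~\eqref{eq:add}, $\deg W=\sum_j\deg U_j$. If $U$ is one of these factors and $1\neq x\in H\cap T$, then~\eqref{eq:comm} gives
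\begin{equation}\label{eq:action}
U(x-1)\leq U_{w(x)}\qquad\textrm{and}\qquad U_t(x-1)\leq U_{\kappa(t+w(x))}\quad\textrm{for all }t,
\end{equation}
where the subscripts refer to the filtration of $U$. Indeed, these inclusions hold in $W$, and they survive the extension of scalars and the passage to $T$-subquotients.

To each factor $U$ we shall attach a proper normal subgroup $K(U)$ of $T$ containing $T_0$. It will depend only on the isomorphism type of $U$, and will satisfy $K(U^g)=K(U)^g$ for $g\in G$. A maximal normal subgroup $M$ of $T$ containing $K(U)$ has prime index $p\in\pi$. We shall prove that, for every such $M$,
\begin{equation}\label{eq:claim}
\deg U\geq\varepsilon\,\omega(M)\dim U,\qquad\textrm{where }\omega(M):=\max\{w(x)\mid x\in(H\cap T)\setminus M\}.
\end{equation}
In doing so we let $x$ be an element attaining this maximum. Replacing $x$ by its $p$-part, we may assume that $x$ is a $p$-element.

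\smallskip
\noindent\textit{Case~$(1)$.} Here $T=N$ acts on $W$ as an abelian group. By Clifford's theorem it acts completely reducibly and without non-zero fixed vectors. So $U$ is a non-trivial module of dimension $1$, and we put $K(U):=\cent TU$. Then $U(x-1)=U$. Writing $\beta:=\deg U$, we obtain from~\eqref{eq:action} that $\beta\geq w(x)$ and $\beta\geq\kappa(\beta+w(x))\geq\lambda w(x)$. This is~\eqref{eq:claim}.

\smallskip
\noindent\textit{Case~$(2)$.} Use bars for images in $G/C$. As $D_{n+1}(G)\leq C$, the group $Q:=\bar N'$ is a non-trivial normal $\pi'$-subgroup of $\bar G$. Hence $\cent WQ=0$, and $Q$ acts non-trivially on $U$. Since $\OO_{\pi'}(G)$ centralises $W$, the group $\bar S$ is a normal $\pi$-subgroup of $\bar G$, and so $[Q,\bar S]=1$.

Let $Q_U$ be the image of $Q$ in $\mathrm{GL}(U)$, and let $K(U)$ consist of the elements of $T$ whose images centralise $Q_U$. Then $K(U)\geq SC$. If $K(U)=T$, then the image of $N$ in $\mathrm{GL}(U)$ is nilpotent. It is then a $\pi$-group, because $N=\OO^{\pi'}(N)$, and this contradicts $Q_U\neq1$. So $K(U)<T$, and in particular $D_n(G/SC)\neq1$.

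The image $B$ of $H\cap T$ is a Hall $\pi$-subgroup of $\bar T$. The quotient $\bar T/Q\bar S$ is an abelian $\pi$-group, so $\bar T=QB$ and $B'\leq B\cap Q\bar S=\bar S$. Thus $B$ induces an abelian group of automorphisms on $Q$. It follows that $[Q,y]\unlhd\bar T$ for every $y\in B$.

As $x\notin K(U)$, some power $x_0$ of $x$ induces an automorphism of order $p$ on $Q_U$. The group $Q_0:=[Q_U,x_0]$ is non-trivial and normal in the image of $T$, so $\cent U{Q_0}=0$. Also $Q_0=[Q_0,x_0]$. Hence Lemma~\ref{rank} applies to $Q_0$ and the image of $x_0$. Moreover $x_0-1$ is a multiple of $x-1$ in $k\langle x\rangle$, so $\dim U(x-1)^j\geq\dim U(x_0-1)^j$ for all $j$.

Under options~(a) and~(b), we deduce from~\eqref{eq:action} and Lemma~\ref{rank}~(1) that
\[
\deg U\geq w(x)\dim U(x-1)\geq\rho\,w(x)\dim U.
\]
Under option~(c), $H$ is nilpotent and covers $W$, while its $p$-element $x$ acts non-trivially on $W$. So $p=q$. As $\kappa=1$, \eqref{eq:action} shows that $U(x-1)^j\leq U_{jw(x)}$ for all $j\geq1$. Therefore
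\[
\deg U=\int_0^\infty\dim U_t\,dt\geq w(x)\sum_{j\geq1}\dim U(x-1)^j\geq2w(x)\dim U.
\]
The last step is Lemma~\ref{rank}~(2), because $(p-1)/2-\sqrt{(p+1)/12}$ is at least $2$ for $p\geq7$ and at least $4$ for $p\geq11$. So~\eqref{eq:claim} holds in all cases.

\smallskip
Now choose, for each $j$, a maximal normal subgroup $M_j$ of $T$ containing $K(U_j)$, and let $g\in G$. Since $W\otimes k$ is a $G$-module, $U_1^g,\ldots,U_l^g$ are isomorphic to $U_1,\ldots,U_l$ in some order. Applying~\eqref{eq:claim} with the subgroups $M_j^g$, we get
\[
\deg W\geq\varepsilon\sum_{j=1}^l\omega(M_j^g)\dim U_j.
\]
If $|T:M_j|=p$, then $M_j$ defines a hyperplane of the $\pi$-section $X:=T/T_0T'T^p$, and $\omega(M_j^g)$ is the largest weight of a vector outside the image of this hyperplane under $g$. By Corollary~\ref{cortensor}~(2), the average of $\omega(M_j^g)$ over $g\in G$ is at least $\mu(X,w)\geq\mu_n(G/T_0)$. Averaging the displayed inequality gives $s(W)\geq\varepsilon\,\mu_n(G/T_0)$, as required.
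\end{proof}

\begin{proposition}\label{growth}
If $D_n(G)\neq1$, then $\mu_n(G)\geq\lambda^n\Lambda^{1-\ell_\pi(G)}$.
\end{proposition}
\begin{proof}
We argue by induction on $n$, for all groups at once. The case $n=0$ is clear, since $w\geq1$ and $\Lambda\geq1$.

Assume the result for $n$. Put $\ell:=\ell_\pi(G)$ and $b:=\lambda^{n+1}\Lambda^{1-\ell}$. We must show that every $\pi$-section $D_{n+1}(G)/L$ has slope at least $b$. Passing to a quotient group does not increase the $\pi$-length, so we may assume that $L=1$. Thus $V:=D_{n+1}(G)$ is an elementary abelian $q$-group with $q\in\pi$.

Let $N:=D_n(G)$. As $N'/V$ is a $\pi'$-group, $N/V$ has a normal Hall $q'$-subgroup $R/V$, and $N'\leq R\unlhd G$. By~\eqref{eq:add}, it suffices to prove that the chief factors of $G$ below $[V,R]$ have slope at least $b$, and that so does $V/[V,R]$ if it is non-trivial.

Let $W$ be a chief factor below $[V,R]$. By coprimeness $R$ does not centralise $W$, so Lemma~\ref{transfer} applies. In its first case, induction gives $s(W)\geq\lambda\mu_n(G)\geq b$. In its second case, $\ell_\pi(G/SC)\leq\ell-1$, and induction gives
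\[
s(W)\geq\rho\lambda^n\Lambda^{2-\ell}=b.
\]

To deal with $V/[V,R]$, we may assume that $[V,R]=1$ and $V\neq1$. Then $R=V\times R_0$, where $R_0$ is a normal $q'$-subgroup of $G$. If $v\in V$ and $y\in H\cap vR_0$, then $v$ is a power of $y$, so $w(v)\geq w(y)$. Hence the natural isomorphism $V\to R/R_0$ preserves the filtrations, and we may also assume that $R_0=1$. Now $N$ is a $q$-group and $N'=V$.

Let $X:=N/\Phi(N)$, and let $Y:=\gamma_j(N)/\gamma_{j+1}(N)$ be non-trivial, where $j\geq2$. As $Y$ is elementary abelian, the commutator $[x_1,\ldots,x_j]$ induces a $G$-equivariant multilinear map $X^j\to Y$ whose image spans $Y$. We have $N\leq H$, and~\eqref{eq:comm} gives
\[
w([x_1,\ldots,x_j])\geq w([x_1,x_2])\geq\kappa w(x_1)+\kappa w(x_2)
\]
for all $x_i\in N$. So Corollary~\ref{cortensor}~(1) applies with $\alpha_1=\alpha_2=\kappa w$, and with $\alpha_i$ equal to $0$ on all non-zero vectors for $i>2$. It yields
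\[
s(Y)\geq2\kappa\,\mu(X,w)\geq\lambda\,\mu_n(G)\geq b.
\]
The groups $Y$ are the factors of a series of $V$, so $s(V)\geq b$ by~\eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrmC}$]
Write $d:=d(H)$, $\ell:=\ell_\pi(G)$ and $n:=\ell^a_\pi(G)-1$, so that $D_n(G)\neq1$. Use a weight of type~(D). No non-identity element has weight above $\theta^{d-1}$, so $\mu_n(G)\leq\theta^{d-1}$. By Proposition~\ref{growth},
\[
\lambda^n\leq\theta^{d-1}\Lambda^{\ell-1}.
\]
Take $\theta=11$ and $\rho=1/6$. Then $\lambda=11/6$ and $\Lambda=11$, and~\eqref{eq:sum} follows because $\log11/\log(11/6)<4$. If $G$ is soluble, take instead $\theta=5$ and $\rho=1/3$. Then $\lambda=5/3$ and $\Lambda=5$, and $\log5/\log(5/3)<3.16$.

If $G$ is soluble, Theorem~\ref{known}~(3) now gives $\ell^a_\pi(G)\leq1+3.16(3d-2)\leq10d$. If $G$ is insoluble, it has a $\pi'$-chief factor of even order. So $2\notin\pi$, and Theorem~\ref{known}~(1) gives $\ell^a_\pi(G)\leq1+4(2d-2)\leq10d$.
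\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrmD}$]
Write $c:=c(H)$, and let $\ell$ and $n$ be as above. Use the weight of type~(C). Then $\lambda=2$ and $\mu_n(G)\leq c$, so Proposition~\ref{growth} gives $2^n\leq c\,\Lambda^{\ell-1}$. Under the hypothesis on the primes we take $\rho=2$. Then $\Lambda=1$, and~\eqref{eq:hall} follows.

For an arbitrary soluble $G$ we take $\rho=1/3$, so that $\Lambda=6$. By Theorem~\ref{known}~(2), we have $\ell-1\leq d(H)-1\leq\log_2c$. Hence $n\leq(1+\log_26)\log_2c\leq3.6\log_2c$.
\end{proof}

\section{Factorisations: Proofs of Theorems~\ref{thrmA} and~\ref{thrmB} and of the corollaries}\label{fact}

\begin{proof}[Proof of Theorem~$\ref{thrmA}$]
We may assume that $A$ and $B$ are non-trivial and that $|B|$ is odd. Put $\sigma:=\pi(B)$. Then $B$ is a Hall $\sigma$-subgroup and $A$ is a Hall $\sigma'$-subgroup of $G$. Let $m:=\min\{\ell_\sigma(G),\ell_{\sigma'}(G)\}$. The two lengths differ by at most $1$, so their sum is at most $2m+1$. By Theorem~\ref{known}, $m\leq d(B)$ and $m\leq2d(A)$, and hence $3m\leq2(d(A)+d(B))$. Lemma~\ref{subadd}~(1) and Theorem~\ref{thrmC} now give
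\begin{align*}
d(G)&\leq\ell^a_{\sigma'}(G)+\ell^a_\sigma(G)\leq2+3.16\,(d(A)+d(B)+2m-3)\\
&\leq3.16\cdot\tfrac73\,(d(A)+d(B))\leq8\,(d(A)+d(B)).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrmB}$]
The group $G$ is soluble by the Kegel--Wielandt theorem (see~\cite[Chapter~2]{AFG}). With $\sigma:=\pi(B)$, both inequalities follow from Lemma~\ref{subadd}~(1) and Theorem~\ref{thrmD}, applied to $\sigma$ and $\sigma'$; for~\eqref{eq:sharp} we use that the lengths are integers. Equality is attained in Example~\ref{ex1} below.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{corSylow}$]
By Lemma~\ref{subadd}~(1), $d(G)\leq\sum_p\ell^a_p(G)$. Theorems~\ref{thrmC} and~\ref{known}~(2) give $\ell^a_p(G)\leq1+3.16(2d(G_p)-2)\leq7d(G_p)$. For the second assertion use~\eqref{eq:hall}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{corGross}$]
The group $G$ is soluble, and $G/\Phi(G)$ is a subdirect product of primitive quotients of $G$. Gross~\cite{Gr} showed that, if a primitive soluble group not of prime order is the product of two nilpotent subgroups, then these have coprime orders (see also~\cite[Section~2.5]{AFG}). So each primitive quotient has prime order or is covered by Theorem~\ref{thrmB}.
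\end{proof}

We end by examining the sharpness of the bounds. We use the well-known fact that
\begin{equation}\label{eq:wreath}
d(K\wr L)=d(K)+d(L)
\end{equation}
for the regular wreath product of non-trivial soluble groups $K$ and $L$. To see this, let $d:=d(L)$ and pick $y_i\in L^{(i)}\setminus L^{(i+1)}$ for $0\leq i<d$. Let $f$ be the element of the base group with value $u\in K$ at $1$ and trivial values elsewhere. No non-empty subproduct of $y_0y_1\cdots y_{d-1}$ is trivial, so $[f,y_0,\ldots,y_{d-1}]$ has value $u^{\pm1}$ at $1$. Thus $(K\wr L)^{(d)}$ is a subgroup of the base group that projects onto $K$, and~\eqref{eq:wreath} follows.

\begin{example}\label{ex1}
Let $p,q\geq7$ be distinct primes and let $a,b\geq1$. The unitriangular group $K:=\mathrm{UT}_{a+1}(p)$ has class $a$ and derived length $1+\lfloor\log_2a\rfloor$, and similarly for $B:=\mathrm{UT}_{b+1}(q)$. Let $G:=K\wr B$ and let $A$ be the base group. Then $G=AB$, with $c(A)=a$ and $c(B)=b$, and~\eqref{eq:wreath} shows that equality holds in~\eqref{eq:sharp}.
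\end{example}

\begin{example}\label{ex2}
Let $E$ be extraspecial of order $27$ and exponent $3$, and let $\Gamma:=E\rtimes\mathrm{GL}_2(3)$, with the natural action on $E/E'$. The derived series of $\Gamma$ is
\[
\Gamma>E\rtimes\mathrm{SL}_2(3)>E\rtimes Q_8>E\rtimes C_2>E>E'>1.
\]
So $d(\Gamma)=6$, and one reads off $\ell^a_2(\Gamma)=\ell^a_3(\Gamma)=3$. The Sylow subgroups of $\Gamma$ have orders $2^4$ and $3^4$, so they are metabelian and of class at most $3$. Hence~\eqref{eq:hall} fails for $\pi=\{2\}$ and for $\pi=\{3\}$, and~\eqref{eq:sharp} fails for $\Gamma$.

Now define $\Gamma_1:=\Gamma$ and $\Gamma_{n+1}:=\Gamma_n\wr\Gamma$. Then $\Gamma_n=AB$, where $A$ is a Sylow $2$-subgroup and $B$ is a Sylow $3$-subgroup, and both have derived length at most $2n$. By~\eqref{eq:wreath},
\[
d(\Gamma_n)=6n\geq\tfrac32\,(d(A)+d(B)).
\]
So the constant in Theorem~\ref{thrmA} cannot be taken below $3/2$.
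\end{example}

\end{document}
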